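\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\QCoh}{\mathbf{QCoh}}
\newcommand{\Perf}{\mathbf{Perf}}
\newcommand{\Spec}{\mathbf{Spec}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}^*_{\mathcal{F}}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\gloop}{\mathcal{L}^{gr}}
\newcommand{\CdR}{C^*_{dR}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
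\newtheorem*{thmi}{Theorem}
\newtheorem*{cori}{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{Characteristic classes of foliated crystals by descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct proof of To\"en's theorem that, over any base ring, the Chern classes
of a perfect complex with a flat connection along a derived foliation vanish canonically
in foliated de Rham cohomology. We descend the complex to a simplicial affine derived
scheme and read the vanishing off one commutative diagram. No geometry of the stack of
perfect complexes is needed. As a complement, we show that the same construction lifts
the $i$-th Chern class to the $i$-th step of the Hodge filtration of the foliation,
and so recovers Bott vanishing.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

On a complex manifold, Chern--Weil theory shows that a vector bundle with a flat
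connection along a foliation has trivial Chern classes in the cohomology of the leaves.
This is the source of Bott's vanishing theorem \cite{bott} and of the Baum--Bott
residues \cite{babo}. To\"en extended it to perfect complexes and derived foliations,
in any characteristic \cite[Thm.~4.2.1]{to}. The purpose of this note is to give a
simpler proof of his theorem.

\begin{thmi}[Thm.~\ref{main}]
Let $S$ be an affine scheme, $X$ a derived $S$-scheme, $\F$ a derived foliation on
$X/S$, and $E$ a crystal along $\F$ whose underlying complex $E(0)$ is perfect.
For every $i>0$, the Chern class $c_i(E(0))$ has a canonical factorization
$$k[-2i]\longrightarrow F^{-1}\CdR(X/S)^{\F}\longrightarrow \CdR(X/S),$$
where $S=\Spec\,k$, and its image in the foliated de Rham complex $\CdR(X/\F)$ is
canonically null-homotopic.
\end{thmi}

The proof in \cite{to} views $E$ as a morphism of foliated stacks from $(X,\F)$ to the
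stack $\Perf$ of perfect complexes with its zero foliation. The deduction is short,
but it takes place on a higher derived Artin stack. One needs foliations on that
stack, their Hodge filtration and its functoriality, and one must identify the resulting
de Rham complex with the one in which the Chern classes are defined. The book \cite{tv}
develops foliations on derived stacks, and again studies characteristic classes through
this filtration. For crystals in the sense of crystalline cohomology there are related
vanishing theorems, due to Esnault and Shiho \cite{es}, who use flag bundles, and to
Bhatt \cite{bh}, who works with $\Perf$.

Here we use only two properties that the Chern classes have by definition. They are
functions on graded loop spaces, functorial for morphisms of \emph{affine derived
schemes}, and they vanish on constant loops. As in \cite{to}, the reason for the theorem
is that a crystal is constant along the loops tangent to $\F$. Functoriality cannot be
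applied to these loops directly, because the graded circle is not a derived scheme: it
has a cohomology class of degree $1$ and weight $1$. Our observation is that, on a
suitable \v{C}ech nerve, this class only occurs multiplied by forms along the leaves,
which have degree $\leq -1$ and weight $-1$. The rings of functions are therefore
connective, and the crystal descends to their spectra (Lemma~\ref{descent}). The theorem
then follows from diagram \eqref{key}. Sections \ref{s21} and \ref{s22} contain the
whole argument, and Section~\ref{s1} sets up the terms of the statement.

The tools have well-known ancestors. The simplicial scheme of Lemma~\ref{descent} is a
derived version of the infinitesimal simplices of Kock and Breen--Messing \cite{kock,bm},
and of the denormalisation of a stacky cdga \cite{pr}. We obtain it by affinization, in
the spirit of \cite{chaff}. Characteristic classes of foliations are studied on
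simplicial spaces in \cite{bss}, and diagram \eqref{key} is close to the double complex
argument of \cite{bdj}. Our contribution is to combine these so that functoriality on
affine schemes suffices.

The applications to Bott vanishing need $c_i(E(0))$ to lie in $F^{-i}$, which is more
than the theorem asserts. Section~\ref{s3} proves this too (Prop.~\ref{higher}). It is
not used in the proof of the theorem.

\begin{cori}[Cor.~\ref{bottcor}]
If the conormal complex of $\F$ is a vector bundle of rank $d$, then every homogeneous
polynomial of cohomological degree $2q>2d$ in the classes $c_i(E(0))$ is canonically
null-homotopic in $\CdR(X/S)$.
\end{cori}

\medskip

\textbf{Notations and conventions.} We follow \cite{to}. The ring $k$ is any commutative
ring and $S=\Spec\,k$. Stacks are derived stacks over $S$, derived rings are simplicial
commutative rings, and all limits, tensor products, symmetric and exterior powers are
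derived. A complex is \emph{connective} if $H^n=0$ for $n>0$. For a connective
quasi-coherent complex $M$ we put $\VV(M)=\Spec\,\Sym(M)$.

We write $\Gamma(T)$ for the complex $\Gamma(T,\OO)$. This functor sends colimits of
stacks to limits, so it satisfies descent along effective epimorphisms. A \emph{graded}
stack is a stack $W$ with an action of $\Gm$. Its functions of weight $j$ form a complex
$\Gamma(W)(j)$, and $\Gamma([W/\Gm])=\Gamma(W)(0)$.

\section{Preliminaries and reminders}\label{s1}

\subsection{Graded loops}

Let $\HH=\Spec\,k\langle x\rangle$ be the additive group with divided powers, with $x$
of weight $1$. The \emph{graded circle} \cite{mrt} is $G=B\HH$, and we put
$\cH=G\rtimes\Gm$. The regular representation of $\HH$ fits in the exact sequence
$$0\longrightarrow k\longrightarrow k\langle x\rangle
\xrightarrow{\ d/dx\ } k\langle x\rangle\longrightarrow 0,$$
where $d/dx$ lowers weights by one. For any graded stack $W$ this gives a fibre sequence
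$\Gamma(W\times G)(j)\to\Gamma(W)(j)\to\Gamma(W)(j-1)$, which is split by the projection
$W\times G\to W$. Hence
\begin{equation}\label{circle}
\Gamma(W\times G)(j)\simeq \Gamma(W)(j)\oplus\Gamma(W)(j-1)[-1],
\end{equation}
functorially in $W$. The same holds with coefficients in a graded line bundle on $W$.

For a stack $T$ over $B\cH$, put $\widetilde T=T\times_{B\cH}B\Gm$. The projection
$\widetilde T\to T$ is an effective epimorphism with fibre $\cH/\Gm\simeq G$.

The graded loop space $\gloop Z$ of a derived scheme $Z$ is the mapping stack from $G$
to $Z$, that is, the $\cH$-stack coinduced from the trivial action of $\Gm$ on $Z$. We
put $\bL Z=[\gloop Z/\cH]$. The universal property of coinduction reads
\begin{equation}\label{adj}
\Map_{/B\cH}(T,\bL Z)\simeq \Map(\widetilde T,Z).
\end{equation}
The inclusion of \emph{constant loops} $\kappa:Z\times B\cH\to\bL Z$ is adjoint to the
projection $Z\times B\Gm\to Z$. The (derived, Hodge-completed) de Rham complex is
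$$\CdR(Z/S):=\Gamma(\bL Z).$$
As a graded stack, $\gloop Z$ is $\VV(\LL_{Z/S}[1])$, with $\LL_{Z/S}$ in weight $-1$
(see \cite{mrt} and \cite[\S2.2]{to}). In particular, for $U\subset Z$ open, $\gloop U$
is the preimage of $U$ in $\gloop Z$.

\subsection{Foliations and crystals}

Let $X$ be a derived scheme. The following are Definitions 2.2.1, 3.1.1 and 3.1.3
of \cite{to}.

\begin{df}
A \emph{derived foliation} on $X/S$ is an $\cH$-stack $\F$ with an equivariant morphism
to $\gloop X$, such that $\F\simeq\VV(\LL_\F[1])$ as graded stacks over $X$, for a
connective quasi-coherent complex $\LL_\F$ placed in weight $-1$.
\end{df}

Throughout, we put $Y=[\F/\cH]$, so that $\widetilde Y=[\F/\Gm]$. We denote by
$$\pi:Y\longrightarrow\bL X,\qquad p:\widetilde Y\longrightarrow X$$
the structure morphism and its adjoint under \eqref{adj}.

\begin{df}
The \emph{foliated de Rham complex} is $\CdR(X/\F):=\Gamma(Y)$. A \emph{crystal} along
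$\F$ is an object $E\in\QCoh(Y)$ whose pull-back to $\widetilde Y$ is $p^*E(0)$, where
$E(0)\in\QCoh(X)$ is the weight zero part of $E$. It is \emph{perfect} if $E(0)$ is.
\end{df}

\subsection{The Hodge filtration and characteristic classes}

Let $\A=[\Spec\,k[t]/\Gm]$. For a stack $T$ over $\A$, let $D\subset T$ be the derived
zero locus of $t$. The deformation to the normal bundle of a morphism $u:Y'\to V'$ is
the stack $\Def(u)$ over $\A\times V'$ whose $T$-points are the lifts of $D\to V'$ to
$Y'$. The open substack $t\neq0$ of $\Def(u)$ is $V'$. Restriction to it gives a morphism
$$F^{-i}(u):=\Gamma(\Def(u),\OO(-iD))\longrightarrow\Gamma(V'),$$
functorial in $u$. The Hodge filtration of $\F$ and the usual Hodge filtration are,
by definition \cite[\S3.2]{to},
$$F^{-i}\CdR(X/S)^\F:=F^{-i}(\pi),\qquad F^{-i}_{Hod}\CdR(Z/S):=F^{-i}(\kappa).$$
For the main theorem we only need to translate $F^{-1}$ into a vanishing condition,
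which is formal.

\begin{lem}\label{formal}
Functorially in $u$, the morphisms $F^{-1}(u)\to\Gamma(V')$ and
$\mathrm{fib}(u^*)\to\Gamma(V')$ factor through each other.
\end{lem}

\textit{Proof.} There is a tautological morphism $\A\times Y'\to\Def(u)$, equal to $u$
where $t\neq0$. So the composite $F^{-1}(u)\to\Gamma(V')\to\Gamma(Y')$ factors through
$\Gamma(\A\times Y',\OO(-D))$, which is zero because $k[t]$ vanishes in degree $-1$.
Conversely, the projection $\Def(u)\to V'$ is the identity where $t\neq0$, and its
restriction to $D$ lifts to $Y'$. It therefore maps $\mathrm{fib}(u^*)$ to the fibre of
$\Gamma(\Def(u))\to\Gamma(D)$, which is $F^{-1}(u)$. \hfill$\Box$

\medskip

Let $\PP$ be the $\infty$-category of pairs $(Z,M)$, with $Z$ an affine derived scheme
and $M$ a perfect complex on $Z$. A morphism $(Z',M')\to(Z,M)$ is a morphism
$f:Z'\to Z$ with an equivalence $f^*M\simeq M'$.

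\begin{df}\label{class}
A \emph{characteristic class} of degree $m$ and level $i\geq1$ is a morphism
$$c:k[-m]\longrightarrow \lim_{(Z,M)\in\PP^{op}}F^{-i}_{Hod}\CdR(Z/S).$$
We write $c(M):k[-m]\to\CdR(Z/S)$ for its value on $(Z,M)$. On a derived scheme which
is not affine, $c(M)$ is defined by Zariski gluing.
\end{df}

By the Yoneda lemma, $c$ is the same as a morphism of stacks
$\Perf\to F^{-i}_{Hod}\CdR(-/S)[m]$. The Chern class $c_i$ is defined as such a morphism,
of degree $2i$ and level $i$ \cite[Def.~4.1.2]{to}. We use nothing else about it. A class
of level $i$ gives one of level $1$, so Lemma~\ref{formal} provides a null-homotopy
\begin{equation}\label{const}
\kappa^*c(M)\simeq0,
\end{equation}
functorial in $(Z,M)\in\PP$.

\section{Characteristic classes of crystals}

\subsection{Descent to a simplicial affine scheme}\label{s21}

Let $X=\Spec\,A$ be affine, $\F$ a derived foliation on $X/S$, and $E$ a perfect crystal.
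Let $Y_\bullet$ be the \v{C}ech nerve of $\widetilde Y\to Y$, with augmentations
$q_n:Y_n\to Y$. Thus $Y_0=\widetilde Y$, and $Y$ is the colimit of $Y_\bullet$.

\begin{lem}\label{descent}
There are a simplicial object $(X_\bullet,E_\bullet)$ of $\PP$ and a morphism of
simplicial stacks $a_\bullet:Y_\bullet\to X_\bullet$ such that
$$(X_0,E_0)=(X,E(0)),\qquad a_0=p.$$
They are functorial in $(X,\F,E)$.
\end{lem}

\textit{Proof.} We have
$Y_n\simeq[\F\times(\cH/\Gm)^{n+1}/\cH]\simeq[\F\times G^n/\Gm]$. By the d\'ecalage
formula (\cite[I.4.3.2.1]{ill}, \cite[Prop.~25.2.4.2]{sag}),
$$\Gamma(\F)(-j)=\Sym^j_A(\LL_\F[1])\simeq(\wedge_A^j\LL_\F)[j].$$
Applying \eqref{circle} $n$ times, we find that the shifts cancel:
\begin{equation}\label{conn}
\Gamma(Y_n)\simeq\bigoplus_{j=0}^n\big(\Gamma(\F)(-j)[-j]\big)^{\oplus\binom nj}
\simeq\bigoplus_{j=0}^n\big(\wedge_A^j\LL_\F\big)^{\oplus\binom nj}.
\end{equation}
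In particular, $\Gamma(Y_n)$ is connective.

Let $A_n$ be the limit, in derived rings, of the rings $B$ over all morphisms
$\Spec\,B\to Y_n$. Put $X_n=\Spec\,A_n$. The natural morphism $a_n:Y_n\to X_n$ is the
universal morphism to an affine derived scheme. The complex underlying $A_n$ is the
connective cover of $\Gamma(Y_n)$, so it is $\Gamma(Y_n)$ itself. For $n=0$ this gives
$X_0=X$ and $a_0=p$.

It follows that $a_n^*:\Perf(X_n)\to\QCoh(Y_n)$ is an equivalence on the endomorphism
complex of $\OO$. It is therefore fully faithful, since $\OO$ generates $\Perf(X_n)$ under
shifts, cones and retracts. Its essential image contains $q_n^*E$. Indeed $q_n$ factors
through $Y_0$, so $q_n^*E$ is the pull-back of $E(0)$ along a morphism $Y_n\to X$, and
this morphism factors through $X_n$. By full faithfulness, the compatible family
$(q_n^*E)_{[n]\in\Delta}$ comes from a unique compatible family $(E_n)_{[n]\in\Delta}$
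of perfect complexes on the $X_n$, and $E_0=E(0)$. Each step is given by a universal
property, whence the functoriality. \hfill$\Box$

\begin{rmk}
For a classical smooth foliation, $X_1=\Spec(A\oplus\Omega^1_\F)$ is the scheme of pairs
of points that are infinitely close to first order along a leaf. The lemma then
expresses the description of a connection by infinitesimal parallel transport.
\end{rmk}

\subsection{The vanishing theorem}\label{s22}

\begin{thm}\label{main}
Let $X$ be a derived scheme over $S$, $\F$ a derived foliation on $X/S$, and $E$ a perfect
crystal along $\F$. Let $c$ be a characteristic class of degree $m$ and level at least
$1$, for instance $c_i$ with $i>0$ and $m=2i$. Then the image of $c(E(0))$ in $\CdR(X/\F)$
has a canonical null-homotopy, and $c(E(0))$ has a canonical factorization
$$k[-m]\longrightarrow F^{-1}\CdR(X/S)^\F\longrightarrow\CdR(X/S).$$
\end{thm}

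\textit{Proof.} By Lemma~\ref{formal}, it suffices to construct a null-homotopy of
$\pi^*c(E(0))$.

Suppose first that $X$ is affine. We have $\widetilde{Y_n}=Y_n\times_YY_0=Y_{n+1}$. Apply
the morphism $a_\bullet$ of Lemma~\ref{descent} to the inclusions
$[0]\to[n]\star[0]\leftarrow[n]$ of the last vertex and of the opposite face of $[n+1]$.
This gives a commutative diagram, functorial in $[n]$,
$$\xymatrix{
\widetilde Y\ar[d]_-{p} & \widetilde{Y_n}\ar[l]\ar[r]\ar[d]^-{a_{n+1}} & Y_n\ar[d]^-{a_n}\\
X & X_{n+1}\ar[l]^-{s}\ar[r]_-{r} & X_n,}$$
together with equivalences $s^*E(0)\simeq E_{n+1}\simeq r^*E_n$. The adjunction
\eqref{adj} turns it into a commutative diagram over $B\cH$
\begin{equation}\label{key}
\vcenter{\xymatrix{
Y\ar[d]_-{\pi} & Y_n\ar[l]_-{q_n}\ar[r]^-{a_n}\ar[d]^-{\lambda_n}
   & X_n\times B\cH\ar[d]^-{\kappa}\\
\bL X & \bL X_{n+1}\ar[l]^-{\bL s}\ar[r]_-{\bL r} & \bL X_n,}}
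\end{equation}
where $\lambda_n$ is adjoint to $a_{n+1}$. Hence
$$q_n^*\pi^*c(E(0))\;\simeq\;\lambda_n^*c(E_{n+1})\;\simeq\;a_n^*\kappa^*c(E_n)\;\simeq\;0.$$
The first homotopy comes from the left square and the functoriality of $c$ along $s$. The
second comes from the right square and the functoriality of $c$ along $r$. The third is
\eqref{const}. All three are functorial in $[n]$, so they are homotopies of morphisms of
cosimplicial complexes $k[-m]\to\Gamma(Y_\bullet)$. Since
$\lim_\Delta\Gamma(Y_\bullet)=\Gamma(Y)$, they give a null-homotopy of $\pi^*c(E(0))$.

This null-homotopy is functorial in $(X,\F,E)$. For general $X$, the assignment
$U\mapsto\CdR(U/\F|_U)$ is a Zariski sheaf, since $[\F|_U/\cH]$ runs over open substacks
of $Y$. So $\CdR(X/\F)$ is the limit of its values on affine opens, and the
null-homotopies glue. \hfill$\Box$

\begin{rmk}
The word \emph{canonical} means that no choice is made and that the result is functorial
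in $(X,\F,E)$. In particular we obtain a map from the space of crystal structures on a
given perfect complex to the space of factorizations, as proposed in
\cite[Rem.~4.2.2]{to}. We do not compare our homotopy with the one in \cite{to}.
\end{rmk}

\section{A complement on the higher steps of the filtration}\label{s3}

\subsection{The filtration on the \v{C}ech nerve}

Let $X=\Spec\,A$ be affine, and let $\N$ be the fibre of $\LL_{X/S}\to\LL_\F$. Forgetting
the action of $G$, the morphism $\F\to\gloop X$ is
$\VV(\LL_\F[1])\to\VV(\LL_{X/S}[1])$. A point of its deformation over
$T\to\A\times X$ is thus a morphism $\LL_{X/S}[1]\to\OO_T$, with a lift to $\OO_T(-D)$ of
its restriction to $\N[1]$. So this deformation is $\VV(P)$, where $P$ is the push-out of
$\LL_{X/S}[1]\leftarrow\N[1]\to\N[1]\otimes\OO(D)$ on $\A\times X$. The complex $P$ is
connective, has weight $-1$, and sits in a fibre sequence
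\begin{equation}\label{seq}
\N[1]\otimes\OO(D)\longrightarrow P\longrightarrow\LL_\F[1].
\end{equation}
The $A[t]$-algebra $R_\F=\Sym(P)$ is graded by weight and by $t$-degree. Its weights are
$\leq0$, and its weight zero part is $A[t]$. Let $R_\F^{j,i}$ be its component of weight
$-j$ and $t$-degree $-i$.

Put $V=\bL X$, and let $V_\bullet$ be the \v{C}ech nerve of $\widetilde V\to V$. Then
$Y_n=Y\times_VV_n$. The morphism $\pi_n:Y_n\to V_n$ satisfies
$\Def(\pi_n)=\Def(\pi)\times_VV_n\simeq[\VV(P)\times G^n/\Gm]$. Descent and \eqref{circle}
give, functorially in $\F$,
\begin{equation}\label{fil}
F^{-i}(\pi)\simeq\lim_{[n]\in\Delta}F^{-i}(\pi_n),\qquad
F^{-i}(\pi_n)\simeq\bigoplus_{j=0}^n\big(R_\F^{j,i}[-j]\big)^{\oplus\binom nj}.
\end{equation}

\subsection{Lifting and Bott vanishing}

We use Milnor patching \cite[Thm.~16.2.0.2]{sag}. If $B=B_0\times_{B_{01}}B_1$ is a fibre
product of derived rings and $B_0\to B_{01}$ is surjective on $H^0$, then the
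$\infty$-category of connective $B$-modules is the fibre product of those of $B_0$ and
$B_1$ over that of $B_{01}$. The same follows for perfect complexes, by shifting and
passing to dualizable objects.

\begin{prop}\label{higher}
In Theorem~\ref{main}, if $c$ has level $i$, then $c(E(0))$ factors canonically through
$F^{-i}\CdR(X/S)^\F$.
\end{prop}

\textit{Proof.} The construction below is functorial, so by Zariski descent we may assume
that $X$ is affine.

\emph{Step 1: the case where $\LL_{X/S}\to\LL_\F$ is surjective on $H^0$.}
Let $V_\bullet\to X'_\bullet$ be given by the construction of Lemma~\ref{descent} for the
foliation $\gloop X$. By \eqref{conn}, the morphism $X_{n+1}\to X'_{n+1}$ is surjective on
$H^0$ of functions. Form the push-out of affine derived schemes
$$U_n=X'_{n+1}\sqcup_{X_{n+1}}X_n,$$
using $r:X_{n+1}\to X_n$. Consider $E_n$ on $X_n$, and the pull-back of $E(0)$ along the
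last vertex $X'_{n+1}\to X$. Both restrict to $E_{n+1}$ on $X_{n+1}$. They glue to a
perfect complex $M_n$ on $U_n$, and $(U_\bullet,M_\bullet)$ is a simplicial object
of $\PP$.

The morphism $\widetilde{V_n}=V_{n+1}\to X'_{n+1}\to U_n$, restricted to
$\widetilde{Y_n}$, factors through $Y_n\to X_n\to U_n$. By \eqref{adj} we get a
commutative square
$$\xymatrix{
Y_n\ar[r]\ar[d]_-{\pi_n} & U_n\times B\cH\ar[d]^-{\kappa}\\
V_n\ar[r] & \bL U_n.}$$
Pulling back $c(M_n)$ gives morphisms $k[-m]\to F^{-i}(\pi_n)$, functorial in $[n]$, and
hence a morphism $k[-m]\to F^{-i}(\pi)$ by \eqref{fil}. It lifts $c(E(0))$. Indeed, the
bottom arrow factors through $\bL X'_{n+1}$, the complex $M_n$ restricted to $X'_{n+1}$ is
the pull-back of $E(0)$, and $V_n\to\bL X'_{n+1}\to\bL X$ is the augmentation of
$V_\bullet$.

\emph{Step 2: the general case.} The constant loops $X\to\gloop X$ lift uniquely to an
$\cH$-equivariant morphism $X\to\F$. To see this, note that the space of such lifts is,
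by descent, the limit of the spaces of graded lifts over $X\times G^n$. These are
contractible, because $X\times G^n$ has no functions of weight $-1$ by \eqref{circle}.

Let $\F_\bullet$ be the \v{C}ech nerve of $X\to\F$. Each $\F_l$ is a derived foliation on
$X$ with cotangent complex $\LL_\F[1]^{\oplus l}$, whose $H^0$ is zero. Step~1 applies to
$\F_l$ and the pull-back of $E$, functorially in $[l]$. It remains to prove that
$$F^{-i}\CdR(X/S)^\F\simeq\lim_{[l]\in\Delta}F^{-i}\CdR(X/S)^{\F_l}.$$
By \eqref{fil}, it is enough to prove that $R_\F\simeq\lim_lR_{\F_l}$ in each bidegree.
Since $\Def$ commutes with fibre products, $R_{\F_\bullet}$ is the Amitsur complex of
$R_\F\to R_{\F_0}$. The fibre $J$ of this morphism has weights $\leq-1$. The fibre of the
morphism from $R_\F$ to the $l$-th partial totalization of the Amitsur complex is the
$(l+1)$-st tensor power of $J$ over $R_\F$ \cite[Prop.~2.14]{mnn}. It has weights
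$\leq-l-1$, so in each weight it vanishes for large $l$. \hfill$\Box$

\medskip

We recover the form of Bott's theorem given in \cite[Cor.~4.2.4]{to}.

\begin{cor}\label{bottcor}
In Theorem~\ref{main}, suppose that $\N$ is a vector bundle of rank $d$. Let
$\phi\in k[z_1,z_2,\dots]$ be homogeneous of degree $q>d$, where $\deg z_i=i$. Then
$$\phi\big(c_1(E(0)),c_2(E(0)),\dots\big):k[-2q]\longrightarrow\CdR(X/S)$$
is canonically null-homotopic.
\end{cor}

\textit{Proof.} The filtration $F^*$ is multiplicative, so $\phi(c_1,c_2,\dots)$ is a
characteristic class of level $q$. By Proposition~\ref{higher}, it suffices to show that
$F^{-q}(\pi)=0$, and we may assume that $X$ is affine. The sequence \eqref{seq} induces a
finite filtration of $\Sym^j(P)$ with graded pieces
$$(\wedge^b\N)[b]\otimes\Sym^{j-b}(\LL_\F[1])\otimes\OO(bD),\qquad 0\leq b\leq\min(j,d).$$
Each piece lies in $t$-degrees $\geq-b>-q$. Hence $R_\F^{j,q}=0$ for all $j$, and
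\eqref{fil} concludes the proof. \hfill$\Box$

\medskip

Suppose that a perfect complex is defined on $X$, and that the foliation and the crystal
structure of the corollary are given only on an open subset $U$. The null-homotopy over
$U$ is then a canonical lift of $\phi(c_1,c_2,\dots)$ to de Rham cohomology with supports
in $X\setminus U$, that is, a residue in the sense of \cite[Cor.~4.2.5]{to}.

\end{document}
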